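\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\mathbb F}
\newcommand{\rk}{\mathrm R}
\newcommand{\srk}[1]{\mathrm R_{\mathrm s,#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}{\operatorname{span}}

\title{A short proof of the $27\times27\times27$ counterexample\\ to Comon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovitz found a rational symmetric $27\times27\times27$ tensor of rank $55$ and symmetric rank $56$ over each of $\QQ$, $\RR$, and $\CC$. We give a short, self-contained proof of his theorem. The lower bound for symmetric adjoins is read off from one change of basis, and the property required of the example is certified by explicit cubic forms that are singular at eighteen points.
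\end{abstract}

\noindent\textbf{Use of artificial intelligence:} This note was written by an AI system. Its proofs are meant to be checked by hand and have not been checked by computer.

\section{Introduction}

Fix a field $\kk\in\{\QQ,\RR,\CC\}$. A tensor $T\in(\kk^n)^{\otimes3}$ is \emph{symmetric} if permuting the three factors leaves it unchanged. Its \emph{rank} $\rk_\kk(T)$ is the least number of terms $u\otimes v\otimes w$ over $\kk$ that add up to $T$. Its \emph{symmetric rank} $\srk{\kk}(T)$ is the least number of terms $\lambda\,v\otimes v\otimes v$ that do so. Comon's conjecture predicted that the two numbers agree, as they do for matrices.

The prediction is correct in many special cases~\cite{CGLM,Friedland,Seigal}. Shitov proposed a way to refute it in~\cite{Shitov}. The proof given there had a gap~\cite{Draisma}, but the method later produced large counterexamples in work of Shitov and of Wang and Seigal~\cite{WS}; these are listed in~\cite[Table 1]{Lovitz}. Lovitz then found a much smaller one.

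\begin{theorem}[{Lovitz~\cite[Theorem 1.1]{Lovitz}}]\label{thm:main}
Some symmetric tensor $T\in(\QQ^{27})^{\otimes3}$ satisfies
\[
\rk_\kk(T)=55\qquad\text{and}\qquad\srk{\kk}(T)=56
\]
for each $\kk\in\{\QQ,\RR,\CC\}$.
\end{theorem}

Li has since obtained gaps of two and three from direct sums of this tensor~\cite{Li}. His work takes Theorem~\ref{thm:main} as an input, and we know of no proof other than the original. We give a simpler one, which uses no outside result beyond linear algebra.

\subsection{Methods and technical contribution}

We keep Lovitz's tensor, in rescaled coordinates, together with his short verification of the upper bounds. The tensor is built by Shitov's adjoin construction from a cubic $T_0\in S^3V$ and an $m$-dimensional space $K\subseteq S^2V$. The difficulty lies in two statements, and we give a new argument for each.

The first is that the symmetric rank is at least $3m+2$ whenever $T_0$ is not a cube modulo $VK$ (Theorem~\ref{thm:lower}). Lovitz classifies the rank one tensors in an affine space of non-symmetric tensors by how their factors meet $K$, finds a rank one basis for the image of a flattening, and then treats two cases~\cite[Section 3]{Lovitz}. Li noticed that the second case does not arise for this particular tensor, but he deduces this from the classification~\cite[Lemma 2.4]{Li}. We need neither the affine space, nor that classification, nor the flattening. We expand the one vector left over by the substitution method in terms of the eliminated vectors. This produces a basis of $K$ and leads to a single equation between $2\times2$ matrices. The use of antisymmetrization, Lemma~\ref{lem:binary}, and the form of the closing contradiction are taken from~\cite{Lovitz}; see also~\cite[Lemma 3.5]{Li}.

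The second is that Lovitz's $T_0$ is not a cube modulo $VK$ (Theorem~\ref{thm:nocube}). The main step of the original proof splits $S^3V$ into ten summands and reconstructs the mixed components of a putative cube~\cite[Lemma 4.4 and Claim 4.5]{Lovitz}. We replace this by evaluating the two-term cubic forms~\eqref{eq:mixed}. The three further cubics that finish the proof are Lovitz's.

\section{Preliminaries}

Vector spaces are complex and finite-dimensional from now on.

\subsection{Symmetric products and cubic forms}

Write $S^dV\subseteq V^{\otimes d}$ for the symmetric tensors and $\Pi$ for averaging over permutations of the factors. Under the product $fg:=\Pi(f\otimes g)$, symmetric tensors multiply like polynomials, and $v^d=v^{\otimes d}$. A \emph{cube} is a tensor $h^3$ with $h\in V$, where $h=0$ is allowed. Scalar multiples of cubes are cubes.

A cubic form $F$ on $V$ defines a linear functional on $S^3V$ by $v^3\mapsto F(v)$. Differentiating $(w+tv)^3$ at $t=0$ shows that this functional sends $3vw^2$ to the directional derivative $\partial_vF(w)$. Hence it annihilates $Vw^2$ if $F$ is \emph{singular} at $w$, meaning that all first derivatives of $F$ vanish there. This is a classical fact of apolarity; see~\cite{IK}.

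\subsection{Symmetric adjoins}

\begin{definition}[{Shitov~\cite{Shitov}}]\label{def:adjoin}
Let $T_0\in S^3V$, let $M_1,\dots,M_m$ be a basis of a subspace $K\subseteq S^2V$, and let $Z$ be a space with basis $e_1,\dots,e_m$. The \emph{symmetric adjoin} of these data is
\[
T:=T_0+3\sum_{\nu=1}^m e_\nu M_\nu\in S^3(V\oplus Z).
\]
Put $VK:=\spn\{vM:v\in V,\ M\in K\}$. For $f,g\in S^3V$, we write $f\equiv g$ if $f-g\in VK$.
\end{definition}

Let $\zeta:V\oplus Z\to Z$ be the projection along $V$. A \emph{retraction} is a linear map $V\oplus Z\to V$ that is the identity on $V$. The tensor $3e_\nu M_\nu$ is a sum of three terms, with $e_\nu$ in one position and $M_\nu$ in the other two. So any retractions $\pi_1,\pi_2,\pi_3$ satisfy
\begin{align}
(\pi_1\otimes\pi_2\otimes\zeta)T&=\sum_\nu M_\nu\otimes e_\nu,\label{eq:slices}\\
\Pi\bigl((\pi_1\otimes\pi_2\otimes\pi_3)T\bigr)&=T_0+\sum_\nu(\pi_1e_\nu+\pi_2e_\nu+\pi_3e_\nu)M_\nu\equiv T_0.\label{eq:residual}
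\end{align}

\section{A lower bound for symmetric adjoins}

We keep the notation of Definition~\ref{def:adjoin}. The next theorem is the complex lower bound in~\cite[Theorem 3.2]{Lovitz}, which settles a case of~\cite[Conjecture 6]{Shitov}.

\begin{theorem}\label{thm:lower}
If $T_0$ is not congruent to a cube, then $\rk_\CC(T)\ge3m+1$ and $\srk{\CC}(T)\ge3m+2$.
\end{theorem}

We use two small lemmas. The first is the standard substitution method~\cite{HK}, in the form used in~\cite{Shitov,Lovitz}. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:sub}
Suppose that $T=\sum_{i}v_{i,1}\otimes v_{i,2}\otimes v_{i,3}$. There are disjoint sets $I_1,I_2,I_3$ of $m$ indices each, and retractions $\pi_1,\pi_2,\pi_3$, such that for each $j$ the vectors $v_{i,j}$ with $i\in I_j$ form a basis of $\ker\pi_j$, and their images under $\zeta$ form a basis of $Z$.
\end{lemma}

\begin{lemma}\label{lem:binary}
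Let $W\subseteq V$ be a plane. If some $f\in S^3W$ is not congruent to a cube, then $K\cap S^2W\subseteq\CC z^2$ for some $z\in W$.
\end{lemma}

\begin{proof}
Otherwise $K\cap S^2W$ contains a matrix of rank two, since a difference of two independent squares has rank two. Factor this matrix as $pq$, where $p,q$ is a basis of $W$. Then $p^2q\equiv pq^2\equiv0$, so $f\equiv\lambda^3p^3+\mu^3q^3\equiv(\lambda p+\mu q)^3$ for some $\lambda,\mu\in\CC$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:sub} to any decomposition of $T$. The map $\pi_1\otimes\pi_2\otimes\pi_3$ kills $3m$ of its terms. It does not kill $T$, by~\eqref{eq:residual} and $T_0\not\equiv0$. Thus $\rk_\CC(T)\ge3m+1$.

It remains to exclude a decomposition $T=\sum_{i=0}^{3m}h_i^3$. Number its terms so that $0$ is the index outside $I_1\cup I_2\cup I_3$, and put $u_j:=\pi_jh_0$. By~\eqref{eq:residual},
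\[
T_0\equiv u_1u_2u_3.
\]
This product is not a cube, so two of its factors are linearly independent. As the decomposition is symmetric, we may renumber the pairs $(I_j,\pi_j)$ so that these are $u_1$ and $u_2$. Let $W$ be their span.

\smallskip
\emph{A basis of $K$.} Since $u_3-h_0\in\ker\pi_3$, we can write
\begin{equation}\label{eq:expand}
u_3=h_0+\sum_{i\in I_3}\beta_ih_i.
\end{equation}
For $i\in I_3$, set
\[
x_i:=\pi_1h_i,\qquad y_i:=\pi_2h_i,\qquad D_i:=x_i\otimes y_i-\beta_i\,u_1\otimes u_2.
\]
By~\eqref{eq:expand} we have $\zeta h_0=-\sum_{i\in I_3}\beta_i\,\zeta h_i$, so~\eqref{eq:slices} reads
\[
\sum_\nu M_\nu\otimes e_\nu
=u_1\otimes u_2\otimes\zeta h_0+\sum_{i\in I_3}x_i\otimes y_i\otimes\zeta h_i
=\sum_{i\in I_3}D_i\otimes\zeta h_i.
\]
The $e_\nu$ and the $\zeta h_i$ with $i\in I_3$ are two bases of $Z$. Hence the $D_i$ form a basis of $K$.

\smallskip
\emph{Reduction to one equation.} Some $\beta_i$ is nonzero, for otherwise $h_0=u_3\in V$ and $u_1=u_2$. Whenever $\beta_i\ne0$, the symmetry of $D_i$ gives $x_i\wedge y_i=\beta_i\,u_1\wedge u_2\ne0$, so that $x_i,y_i\in W$ and $D_i\in K\cap S^2W$. Applying $\pi_1$ to~\eqref{eq:expand} now shows that $u_3\in W$. By Lemma~\ref{lem:binary} with $f=u_1u_2u_3$, the space $K\cap S^2W$ is a line $\CC z^2$. Since the $D_i$ are independent, exactly one $\beta_i$ is nonzero. Dropping its index and rescaling $z$, we obtain
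\[
x\otimes y=\beta\,u_1\otimes u_2+z\otimes z,\qquad u_3=u_1+\beta x=u_2+\beta y,
\]
where the formulas for $u_3$ come from applying $\pi_1$ and $\pi_2$ to~\eqref{eq:expand}.

The matrix $x\otimes y$ has rank one, so $z$ is proportional to $u_1$ or to $u_2$. In the first case $x\otimes y\in u_1\otimes W$, so $x$, and with it $u_3$, lies in $\CC u_1=\CC z$. In the second case $y$ and $u_3$ lie in $\CC u_2=\CC z$ for the same reason. Either way $u_1u_2u_3\in Vz^2\subseteq VK$. Thus $T_0\equiv0$, a contradiction.
\end{proof}

\section{The explicit construction}

In Section~\ref{sec:detail} we exhibit rational vectors $a_1,a_2,c$ in $V\cong\CC^9$ and eighteen linearly independent matrices $M_\nu=\lambda_\nu w_\nu^2$, with $\lambda_\nu$ and $w_\nu$ rational. They are indexed by $\nu=(i,r,s)\in\{1,2\}\times\{1,2,3\}^2$ and satisfy
\begin{equation}\label{eq:sums}
\sum_{r,s}M_{(i,r,s)}=a_i^2-c^2\qquad(i=1,2).
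\end{equation}
We also show there that
\[
T_0:=a_1^3+a_2^3+c^3
\]
is not congruent to a cube. These facts suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The symmetric adjoin $T$ is a rational tensor in dimension $9+18=27$. Theorem~\ref{thm:lower} gives the lower bounds $55$ and $56$ over $\CC$, hence over $\RR$ and $\QQ$. For the upper bounds, we use the identities
\begin{align*}
T_0&=(a_1+a_2+c)\otimes c\otimes c+a_1\otimes(a_1^2-c^2)+a_2\otimes(a_2^2-c^2),\\
T_0&=c^3+\tfrac14(a_1+a_2)^3+\tfrac34(a_1-a_2)(a_1^2-a_2^2).
\end{align*}
Substituting~\eqref{eq:sums} in the first gives a rational decomposition with $55$ terms:
\[
T=(a_1+a_2+c)\otimes c\otimes c+\sum_{\nu=(i,r,s)}\lambda_\nu\bigl[(e_\nu+a_i)\otimes w_\nu\otimes w_\nu+w_\nu\otimes e_\nu\otimes w_\nu+w_\nu\otimes w_\nu\otimes e_\nu\bigr].
\]
Substituting it in the second gives
\[
T=c^3+\tfrac14(a_1+a_2)^3+\sum_{\nu=(i,r,s)}3\lambda_\nu z_\nu w_\nu^2,\qquad z_\nu:=e_\nu-\tfrac{(-1)^i}{4}(a_1-a_2).
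\]
Since $6zw^2=(w+z)^3-(w-z)^3-2z^3$, this is a rational symmetric decomposition with $56$ terms.
\end{proof}

\subsection{The construction in detail}\label{sec:detail}

Let $d_1,d_2,d_3$ be the standard basis of $\CC^3$, let $\one=(1,1,1)$, and let $\alpha=(1,1,-2)$, so that $\alpha\cdot\one=0$. The five-dimensional space
\[
G:=\{(x,y)\in\CC^3\oplus\CC^3:\ 2\,\alpha\cdot x+\alpha\cdot y=0\}
\]
contains the vectors
\[
c:=(\one,\one),\qquad a:=(\one,-\one),\qquad w_{rs}:=(d_r/\alpha_r,\,-2d_s/\alpha_s)\quad(1\le r,s\le3).
\]
Glue two copies of $G$ along $c$ by setting
\[
V:=(G\oplus G)/\CC(c,-c).
\]
This space has dimension nine and is defined over $\QQ$. Write $[g,g']$ for the class of $(g,g')$. The two copies $G_1:=[G,0]$ and $G_2:=[0,G]$ meet in the line spanned by $[c,0]=[0,c]$, and we call this vector $c$ as well. Put
\[
a_1:=[a,0],\quad a_2:=[0,a],\quad w_{(1,r,s)}:=[w_{rs},0],\quad w_{(2,r,s)}:=[0,w_{rs}],\quad\lambda_{(i,r,s)}:=\alpha_r\alpha_s.
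\]

\begin{lemma}\label{lem:squares}
The eighteen matrices $M_\nu=\lambda_\nu w_\nu^2$ are linearly independent and satisfy~\eqref{eq:sums}.
\end{lemma}

\begin{proof}
In block form,
\[
\alpha_r\alpha_s\,w_{rs}^2=
\begin{pmatrix}
\frac{\alpha_s}{\alpha_r}\,d_rd_r^{\mathsf T}&-2\,d_rd_s^{\mathsf T}\\[3pt]
-2\,d_sd_r^{\mathsf T}&\frac{4\alpha_r}{\alpha_s}\,d_sd_s^{\mathsf T}
\end{pmatrix}.
\]
On summing over $r$ and $s$, the diagonal blocks cancel because $\alpha\cdot\one=0$, and the other two blocks become $-2\,\one\one^{\mathsf T}$. This sum is $a^2-c^2$, which proves~\eqref{eq:sums}. The upper right blocks show that the nine matrices are independent. Their span does not contain $c^2$, whose upper left block is not a diagonal matrix. As $S^2G_1\cap S^2G_2=\CC c^2$, the two copies of this span meet only in zero.
\end{proof}

\begin{theorem}\label{thm:nocube}
The tensor $T_0$ is not congruent to a cube.
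\end{theorem}

A cubic form that is singular at all eighteen points $w_\nu$ annihilates $VK$. So if $T_0\equiv h^3$, every such form $F$ satisfies
\begin{equation}\label{eq:test}
F(h)=F(a_1)+F(a_2)+F(c).
\end{equation}
We write down enough of these forms to make the equations~\eqref{eq:test} inconsistent. Each is given as a cubic form in $g=(x,y)$ and $g'=(x',y')$ that is invariant under the shift
\[
(g,g')\longmapsto(g+\tau c,\ g'-\tau c),
\]
and so is well defined on $V$.

\subsubsection{A lemma for the proof of Theorem~\ref{thm:nocube}}

\begin{lemma}\label{lem:mixed}
Suppose that $T_0\equiv[g,g']^3$ with $g,g'\notin\CC c$. After a shift, each of $g$ and $g'$ is a nonzero multiple of $a$ or of some $w_{rs}$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of differences of two of the six monomials
\[
x_1x_2,\quad x_1x_3,\quad x_2x_3,\quad y_1y_2,\quad y_1y_3,\quad y_2y_3.
\]
Each $q\in\mathcal Q$ vanishes at every $w_{rs}$. Let $\ell_q$ be the linear form obtained from $q$ by replacing each product of two coordinates with their sum. Then
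\[
q(g+\tau c)=q(g)+\tau\ell_q(g),\qquad\ell_q(g+\tau c)=\ell_q(g),
\]
and the common zeros of the forms $\ell_q$ are exactly the multiples of $c$. For $p,q\in\mathcal Q$, these identities show that
\begin{equation}\label{eq:mixed}
F_{p,q}:=p(g)\,\ell_q(g')+\ell_p(g)\,q(g')
\end{equation}
is invariant under shifts. It is singular at $(w_{rs},0)$, since both factors of the first term vanish there and $q(g')$ vanishes to second order. By symmetry it is singular at $(0,w_{rs})$. It also vanishes on $G_1\cup G_2$, which contains $a_1,a_2,c$. Hence~\eqref{eq:test} gives $F_{p,q}(g,g')=0$ for all $p,q\in\mathcal Q$.

Choose $q$ with $\ell_q(g')\ne0$, and shift so that $q(g')=0$. Then $p(g)=0$ for every $p\in\mathcal Q$. Next choose $p$ with $\ell_p(g)\ne0$ to see that every member of $\mathcal Q$ vanishes at $g'$ too.

Thus the six monomials take a common value at $g=(x,y)$. If this value is nonzero, then $x$ is a multiple of $\one$ and $y=\pm x$, so $g\in\CC a$ because $g\notin\CC c$. If it is zero, then $x\in\CC d_r$ and $y\in\CC d_s$ for some $r,s$, and the equation of $G$ gives $g\in\CC w_{rs}$. The same reasoning applies to $g'$.
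\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:nocube}}

\begin{proof}
Suppose that $T_0\equiv[g,g']^3$. Let $\varphi(z):=z_1z_2z_3$ on $\CC^3$; this form is singular along the coordinate axes. The vectors $x+y'$, $y+x'$, and $y+y'$ are invariant under shifts, and at each $w_\nu$ they lie on coordinate axes. We may therefore apply~\eqref{eq:test} to $\varphi$ of each of them:
\begin{equation}\label{eq:three}
\varphi(x+y')=1-1+1=1,\quad\ \varphi(y+x')=-1+1+1=1,\quad\ \varphi(y+y')=-1-1+1=-1.
\end{equation}
In particular $x\ne y$ and $x'\ne y'$, so we can take $g,g'$ as in Lemma~\ref{lem:mixed}. They are not both multiples of vectors $w_{rs}$, because $y+y'$ has no zero coordinate. The system~\eqref{eq:three} is symmetric in $g$ and $g'$, so we may assume that $g'=(b\one,-b\one)$ with $b\ne0$.

If $g\in\CC a$, then $x+y'=-(y+x')$, against the first two equations. Otherwise $y=\gamma d_s$ with $\gamma\ne0$, and adding the last two equations gives
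\[
0=b^2(\gamma+b)+b^2(\gamma-b)=2b^2\gamma,
\]
which is impossible.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:sub}}\label{app}

\begin{proof}
Start with arbitrary retractions $\pi_1,\pi_2,\pi_3$, and carry out the following step for $j=1,2,3$ in turn. Apply $\zeta$ to the $j$th factor of $T$ and the current retractions to the other two. This kills the terms indexed by the sets $I_k$ with $k<j$. By~\eqref{eq:slices} and the symmetry of $T$, the result is $\sum_\nu M_\nu\otimes e_\nu$, up to the order of the factors. So if $\psi\in Z^*$ vanishes on $\zeta v_{i,j}$ for all remaining indices $i$, then $\sum_\nu\psi(e_\nu)M_\nu=0$, and hence $\psi=0$. These vectors therefore span $Z$. Let $I_j$ index a basis among them. The vectors $v_{i,j}$ with $i\in I_j$ then form a basis of a complement to $V$, and we replace $\pi_j$ by the retraction with this kernel.
\end{proof}

\end{document}
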